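\documentclass[12pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\asi}{\textnormal{asi}}
\newcommand{\Cay}{\textnormal{Cay}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{A Short Proof of the Borel Edge Coloring Theorem for Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Weilacher determined the Borel edge chromatic number of the free part of the Bernoulli shift for every finitely generated abelian group and every finite generating set. We give a short proof of his theorem. Its long case analysis is replaced by a single periodic coloring, built from a homomorphism onto $(\Z/2)^2$, which serves for free rank one and for higher rank alike. We also reprove his version of Vizing's bound for actions of Borel asymptotic separation index one.
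\end{abstract}

\section{Introduction}\label{sec:intro}

In \cite{W}, Weilacher applied the Borel asymptotic separation index of Conley, Jackson, Marks, Seward and Tucker-Drob \cite{dim} to edge colorings of Schreier graphs. He obtained a general upper bound and, with much more effort, the exact answer for abelian groups. The purpose of this paper is to show that the exact answer has a short proof as well.

By a \textit{$k$-coloring} of a graph $G$ we always mean an assignment of $k$ colors to its edges under which the edges at any one vertex have distinct colors. The least $k$ for which there is one is $\chi'(G)$. For a Borel graph, the least $k$ for which there is a Borel one is $\chi_B'(G)$. A \textit{marked group} $(\Gamma,S)$ is a group together with a finite symmetric generating set that omits the identity. A free Borel action $a$ of $\Gamma$ on a standard Borel space $X$ has a \textit{Schreier graph} $G(a,S)$, whose edges are the pairs $\{x,s\cdot x\}$ with $s \in S$. This graph is $|S|$-regular, so it needs at least $|S|$ colors.

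Vizing's theorem \cite{V} says that a finite simple graph of maximum degree $k$ has a $(k+1)$-coloring. Marks \cite{M} showed that the Borel analogue is false. The first result of \cite{W} restores it under a hypothesis that we recall in Section \ref{sec:dim}.

\begin{theorem}[\cite{W}]\label{th:d+1}
Suppose that $(\Gamma,S)$ is a marked group with no generator of odd order, and that $a$ is a free Borel action of $\Gamma$ with $\asi_B(a)\le 1$. Then $\chi_B'(G(a,S))\le |S|+1$.
\end{theorem}

The second result is our main concern.

\begin{theorem}[\cite{W}]\label{th:main}
Let $(\Gamma,S)$ be a nontrivial abelian marked group, and write $\Gamma=\Delta\times\Z^d$ with $\Delta$ finite. Let $G$ be the Schreier graph of the free part of the Bernoulli shift $\Gamma\curvearrowright 2^\Gamma$.
\begin{enumerate}
\item For $d=0$, both $\chi'(G)$ and $\chi_B'(G)$ equal $|S|$ when $|\Delta|$ is even, and $|S|+1$ when $|\Delta|$ is odd.
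\item For $d=1$, we have $\chi'(G)=|S|$, while $\chi_B'(G)$ equals $|S|$ when $|\Delta|$ is even, and $|S|+1$ when $|\Delta|$ is odd.
\item For $d\ge 2$, we have $\chi'(G)=\chi_B'(G)=|S|$.
\end{enumerate}
The upper bounds hold for every free Borel action of $\Gamma$.
\end{theorem}

(The trivial group is left out only because its graph has no edges.)

The difficulty lies in constructing Borel $|S|$-colorings when $d\ge1$. The proof in \cite{W} does this separately for $d\geq 2$ and for $d=1$. It uses thirteen kinds of periodic patterns, and the transitions between them depend on divisibility relations among the generators and, in one case, on a combinatorial game. Our starting point is that for infinite $\Gamma$, the condition ``$d\ge2$ or $|\Delta|$ is even'' says exactly that
\[
\Gamma \text{ has } (\Z/2)^2 \text{ as a quotient.}
\]
From such a quotient we write down one periodic coloring, and we show that bounded recolorings take it to each of its translates. All that matters about a generator of infinite order is its image in $(\Z/2)^2$. This argument, in Section \ref{subsec:periodic}, is the new part of the paper.

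Several ideas are taken from earlier work. Theorem \ref{th:main} for the standard generators of $\Z^d$ was found independently by Greb\'ik and Rozho\v{n} \cite{GR} and, for $d=2$, by Bencs, Hru\v{s}kov\'a and T\'oth \cite{BHT}; see also Chandgotia and Unger \cite{CU}. The plan of interpolating between translates of a periodic coloring, and the device of changing parity on two parallel lines by borrowing a color from a square, appear in \cite{GR} and \cite{W}. Lemmas \ref{lem:glue} and \ref{lem:ladder} are our formulations of these. Temporarily altering one generator's colors in order to create such squares is also done in \cite{W}. Section \ref{sec:d+1} follows \cite{W}, with shortcuts, and the finite case is due to Stong \cite{S}. Among later results, Gao, Wang and Wang \cite{GWW} showed that \textit{continuous} colorings for $\Z^d$ need $|S|+1$ colors, Bowen and Weilacher \cite{BW} proved the degree plus one bound for bipartite Borel graphs of index one, and Murray \cite{Mu} found Borel $|S|$-colorings for a class of two-ended groups.

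No result of \cite{W} is assumed below. Apart from textbook facts, we use only Vizing's theorem and Theorem \ref{th:asi}, both of which are also inputs to the original proof.

\section{Asymptotic separation index}\label{sec:dim}

Let $a:\Gamma\curvearrowright X$ be a free Borel action of a finitely generated group, and let $\rho$ be the path metric of one of its Schreier graphs. The \textit{$N$-components} of $U\subset X$ are the components of the graph on $U$ that joins points at distance at most $N$. We write $\asi_B(a)\le1$ if for each $N$ there is a Borel partition $X=U_0\sqcup U_1$ such that all $N$-components of $U_0$ and of $U_1$ are finite. The choice of generating set is immaterial.

\begin{theorem}[\cite{dim}]\label{th:asi}
Every free Borel action $a$ of a finitely generated abelian group has $\asi_B(a)\le 1$.
\end{theorem}

We use freely the standard fact that if a Borel graph has finite components, then a vertex of each component, or an optimal coloring of each component, can be chosen in a Borel way.

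It is convenient to allow repeated generators. Let $T$ be a finite list of elements of $\Gamma$ of infinite order, where different entries may be equal as group elements. Then $G(a,T)$ is the $2|T|$-regular multigraph having one edge $(x,s)$, from $x$ to $s\cdot x$, for each $x\in X$ and each entry $s$ of $T$. We call it an \textit{$s$-edge}. The $s$-edges form two-way infinite paths, the \textit{$s$-lines}.

The separation index enters only through the following lemma.

\begin{lemma}\label{lem:height}
If $\asi_B(a)\le1$ and $L\ge1$, there is a Borel map $h:X\to\{0,\dots,L+1\}$ that changes by at most $1$ along each edge of $G(a,T)$, and such that the subgraphs induced on $\{h\ge1\}$ and on $\{h\le L\}$ have finite components.
\end{lemma}

\begin{proof}
Define $\rho$ using a generating set that contains the entries of $T$. Take $U_0,U_1$ for $N=2L+1$, and put $h(x)=\min(\rho(x,U_0),L+1)$. The set $\{h\ge1\}$ is $U_1$, so its components are finite. For each $x$ with $h(x)\le L$, pick a point of $U_0$ within distance $L$ of $x$. Adjacent vertices get points at distance at most $N$. So each component of $\{h\le L\}$ lies within distance $L$ of a single $N$-component of $U_0$, and is therefore finite.
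\end{proof}

\section{Degree plus one colorings}\label{sec:d+1}

\subsection{Proof of Theorem \ref{th:d+1}}

\begin{lemma}\label{lem:plusone}
If $\asi_B(a)\le1$, then $G(a,T)$ has a Borel $(2|T|+1)$-coloring.
\end{lemma}

\begin{proof}
Let $T=(s_1,\dots,s_m)$ with $m\ge1$, and take $h$ from Lemma \ref{lem:height} with $L=2m$. Give the color $*$ to the edge $(x,s_i)$ whenever $h(x)=2i-1$ and $h(s_i\cdot x)=2i$. These edges form a matching. No half of an $s_i$-line is contained in $\{h\ge1\}$ or in $\{h\le 2m\}$. Thus $h$ takes the values $0$ and $2m+1$ infinitely often in both directions along the line, and so $*$ occurs infinitely often in both directions. The remaining $s_i$-edges form finite paths, which we color with two colors reserved for $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:d+1}]
If $s\in S$ has finite even order, the edges $\{x,s\cdot x\}$ form a matching or disjoint even cycles, so they can be Borel colored with $|\{s,s^{-1}\}|$ colors of their own. For the other edges apply Lemma \ref{lem:plusone}, with $T$ listing one element from each inverse pair of generators of infinite order.
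\end{proof}

\subsection{Generators of finite order}\label{subsec:torsion}

The \textit{prism} over a graph consists of two copies of it, together with an edge from each vertex to its twin.

\begin{lemma}\label{lem:prism}
The prism over a finite simple graph of maximum degree $k$ has a $(k+1)$-coloring.
\end{lemma}

\begin{proof}
Use the same $(k+1)$-coloring, given by Vizing's theorem, on both copies. Twins then miss a common color, which goes on the edge between them.
\end{proof}

Now let $(\Gamma,S)$ be an infinite abelian marked group with torsion subgroup $\Delta$, let $a$ be a free Borel action of $\Gamma$ on $X$, and let $G=G(a,S)$. Put
\[
S_0=S\cap\Delta,\qquad S_1=S\setminus\Delta,\qquad F=\langle S_0\rangle,
\]
and let $C$ be the Cayley graph of the finite group $F$ with respect to $S_0$. Choose one element from each inverse pair in $S_1$, and let $T$ list their images in $\Gamma/F$. These images have infinite order and generate $\Gamma/F$. This group has a free Borel action $\overline a$ on the standard Borel space $X/F$, and the multigraph $\overline G=G(\overline a,T)$ is $|S_1|$-regular.

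A coloring of $\overline G$ \textit{lifts} to the $S_1$-edges of $G$: for each chosen $s$, give $\{x,s\cdot x\}$ the color of $(F\cdot x,s)$. In the lift, all vertices of one $F$-orbit see the same $|S_1|$ colors. The edges left uncolored form a copy of $C$ on each $F$-orbit.

\begin{lemma}\label{lem:lift}
With this notation:
\begin{enumerate}
\item $\chi_B'(G)\le |S_1|+\max(\chi'(C),1)\le |S|+1$.
\item If $\overline G$ has an $|S_1|$-coloring, then $G$ has an $|S|$-coloring. The same holds for Borel colorings.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, lift a Borel $(|S_1|+1)$-coloring of $\overline G$, which exists by Theorem \ref{th:asi} and Lemma \ref{lem:plusone}. Each $F$-orbit misses a color. If $C$ has edges, color the orbit's copy of $C$ with the missing color and $\chi'(C)-1$ new ones. The second inequality is Vizing's theorem.

For part 2, lift the given coloring and fix one of its colors, $r$. The edges of color $r$ form a perfect matching of $\overline G$. Since $\Gamma$ is abelian, their lifts together with the $S_0$-edges form disjoint prisms over $C$. By Lemma \ref{lem:prism}, we can recolor these prisms with $r$ and $|S_0|$ new colors.
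\end{proof}

\subsection{Tightness}

\begin{prop}\label{prop:lower}
Let $\Gamma=\Delta\times\Z$ with $|\Delta|$ odd, and let $G$ be as in Theorem \ref{th:main}. Then $G$ has no Borel perfect matching. In particular $\chi_B'(G)>|S|$.
\end{prop}

\begin{proof}
Suppose $M$ is one. For a vertex $x$, let $A_x=(\Delta\times\Z_{\le0})\cdot x$. Finitely many edges of $M$ have exactly one end in $A_x$; let $\pi(x)\in\Z/2$ be the parity of their number. Let $g=(0,1)\in\Gamma$. The set $A_{g\cdot x}$ is $A_x$ with $|\Delta|$ vertices added, and adding any one vertex changes the parity. Hence $\pi(g\cdot x)=\pi(x)+1$. The free part is conull for the uniform product measure, so the Borel set $\pi^{-1}(0)$ has measure $1/2$. It is also invariant under $(0,2)$. This contradicts the fact that elements of infinite order act ergodically on the Bernoulli shift.

Finally, each color class of an $|S|$-coloring is a perfect matching.
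\end{proof}

\section{Degree colorings for abelian groups}\label{sec:abelian}

From here on, groups are abelian and are written additively.

\subsection{Free rank 0}

\begin{lemma}[\cite{S}]\label{lem:finite}
The Cayley graph of a finite abelian marked group $(\Gamma,S)$ of even order has an $|S|$-coloring.
\end{lemma}

\begin{proof}
Let $H$ be a subgroup of index $2$. The edges between its two cosets split into the perfect matchings $\{\{x,x+s\}: x\in H\}$ for $s\in S\setminus H$, and there is at least one of these. One of them, together with the edges inside the cosets, forms the prism over an $|S\cap H|$-regular graph. Color this prism by Lemma \ref{lem:prism}, and give each remaining matching its own color.
\end{proof}

\subsection{From periodic colorings to Borel colorings}

In this subsection and the next two, $T$ is a list of elements of infinite order that generates $\Gamma$, and all colorings use a fixed set of $2|T|$ colors. Let $\Cay(\Gamma,T)$ be the multigraph $G(a,T)$ for the action of $\Gamma$ on itself. The \textit{translate} of a coloring $c$ of $\Cay(\Gamma,T)$ by $\gamma\in\Gamma$ is given by $(\gamma c)(x,s)=c(x+\gamma,s)$. We call $c$ \textit{periodic} if it has finitely many translates.

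Two colorings differ by a \textit{move} if the edges on which they disagree form a subgraph whose components have bounded size. Write $c\sim c'$ if finitely many moves lead from $c$ to $c'$. This equivalence relation is preserved by translation. A basic example of a move is \textit{switching} a family of vertex-disjoint two-colored $4$-cycles, that is, exchanging the two colors on each of them.

\begin{lemma}\label{lem:glue}
Suppose $\Cay(\Gamma,T)$ has a periodic coloring $c$ with $c\sim\gamma c$ for all $\gamma\in\Gamma$. Then $G(a,T)$ has a Borel $2|T|$-coloring for every free Borel action $a:\Gamma\curvearrowright X$.
\end{lemma}

\begin{proof}
By periodicity there is an $n\ge1$ such that each translate of $c$ is joined to $c$ by $n$ moves whose components have at most $n$ edges. Fix such a sequence of moves for each translate. Take $h$ from Lemma \ref{lem:height} with $L=n^2$, as Theorem \ref{th:asi} allows.

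For $x\in X$, let $c_x$ be the coloring of the orbit of $x$ obtained by transporting $c$ along $\gamma\mapsto\gamma\cdot x$. If $x$ and $y$ lie in the same orbit, then transporting the appropriate fixed sequence along $\gamma\mapsto\gamma\cdot y$ gives a sequence of moves $c_x=e_0,e_1,\dots,e_n=c_y$. We use it to build a coloring $b_{x,y}$ of the orbit such that
\begin{equation}\label{eq:interp}
\begin{aligned}
b_{x,y}&=c_x \text{ on edges meeting } \{h=0\},\\
b_{x,y}&=c_y \text{ on edges meeting } \{h=L+1\}.
\end{aligned}
\end{equation}
Let $Y_i=\{h> in\}$. Start with $b_0=e_0$, and suppose $b_{i-1}$ is a coloring that equals $e_{i-1}$ on all edges meeting $Y_{i-1}$. Obtain $b_i$ from it by recoloring, according to $e_i$, those components of $\{e_{i-1}\ne e_i\}$ that meet $Y_i$. The vertices of these components lie in $Y_{i-1}$. So at each such vertex $b_i$ agrees with $e_i$ on all incident edges, and at any other vertex nothing changes. Hence $b_i$ is a coloring. It equals $e_i$ on all edges meeting $Y_i$, and no edge meeting $\{h=0\}$ has been altered. Thus $b_{x,y}=b_n$ satisfies \eqref{eq:interp}.

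Now choose, in a Borel way, a vertex in each component of $\{h\le L\}$ and a vertex in each component of $\{h\ge1\}$. Let $p(z)$ and $q(z)$, respectively, be the vertices chosen in the components of $z$. Color the edges at $z$ according to
\[
c_{p(z)}\ \text{ if } h(z)=0,\qquad
b_{p(z),q(z)}\ \text{ if } 1\le h(z)\le L,\qquad
c_{q(z)}\ \text{ if } h(z)=L+1 .
\]
The two ends of an edge give it the same color. Indeed, they have the same $p$ if $p$ is defined at both, and likewise for $q$, so either they use the same coloring or \eqref{eq:interp} applies. The edges at any vertex receive distinct colors. The result is Borel, since the color of an edge is determined by the position of $p(z)$ and $q(z)$ relative to an end $z$, and by the values of $h$ on a bounded ball around $z$.
\end{proof}

\subsection{Ladders}

The next lemma exchanges the two colors along pairs of parallel lines. We think of the $w$-edges as the rungs of a ladder.

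\begin{lemma}\label{lem:ladder}
Let $c$ be a coloring of $\Cay(\Gamma,T)$ and let $s,w$ be entries of $T$. Let $A$ be a union of $s$-lines that is disjoint from $A+w$, and put $W=A\cup(A+w)$. Assume the following.
\begin{enumerate}
\item The $s$-edges in $W$ have colors $i$ and $j$ only, and $c(x,s)=c(x+w,s)$ for all $x\in A$.
\item For some $\ell$, any $\ell$ consecutive vertices of an $s$-line in $A$ include a vertex $x$ with $c(x,s)=i$ and $c(x,w)=c(x+s,w)$.
\end{enumerate}
Then $c\sim\sigma c$, where $\sigma$ exchanges $i$ and $j$ on the edges inside $W$.
\end{lemma}

\begin{proof}
Each $x$ as in condition 2 gives a two-colored $4$-cycle $x$, $x+s$, $x+s+w$, $x+w$. These cycles are disjoint, because the edges of color $i$ form a matching. Switch them all to get $c'$. Neither in $c$ nor in $c'$ does an edge of color $i$ or $j$ leave $W$, so $\sigma c$ and $\sigma c'$ are colorings. In $c'$, the switched squares cut each ladder into pieces: the edges of colors $i$ and $j$ inside $W$ form cycles of length at most $2\ell$, one between each two consecutive squares. So $c'$ and $\sigma c'$ differ by a move. Finally, $\sigma c'$ and $\sigma c$ disagree on the same edges as $c'$ and $c$. Hence $c\sim c'\sim\sigma c'\sim\sigma c$.
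\end{proof}

\subsection{One periodic coloring}\label{subsec:periodic}

\begin{prop}\label{prop:key}
If $\Gamma$ has $(\Z/2)^2$ as a quotient, then $\Cay(\Gamma,T)$ has a periodic coloring $c$ with $c\sim\gamma c$ for all $\gamma\in\Gamma$.
\end{prop}

\begin{proof}
Since $T$ generates $\Gamma$, two of its entries, $t$ and $u$, map to a basis of $(\Z/2)^2$. So there are homomorphisms $\alpha,\beta:\Gamma\to\Z/2$ with
\[
\alpha(t)=\beta(u)=1,\qquad \alpha(u)=\beta(t)=0 .
\]
The \textit{type} of $x\in\Gamma$ is $(\alpha(x),\beta(x))$. Let $K=\ker\alpha\cap\ker\beta$. Each $x$ lies in $\overline x+\{0,t,u,t+u\}$ for a unique $\overline x\in K$.

\medskip\noindent\textit{The coloring.} Reserve two colors $s^0,s^1$ for each entry $s$. A \textit{phase} for $s$ is a map $f:\Gamma\to\Z/2$ with $f(x+s)=f(x)+1$ for all $x$. A phase $f_s$ for every entry determines a coloring, in which $(x,s)$ has color $s^{f_s(x)}$. Let $c$ be the coloring with the phases
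\[
f_s(x)=
\begin{cases}
\beta(x) & \text{if $s$ has type $(0,1)$ or $(1,1)$},\\
\alpha(x) & \text{if $s$ has type $(1,0)$},\\
\lfloor \psi_s(\overline x)/\psi_s(s)\rfloor \bmod 2 & \text{if $s$ has type $(0,0)$},
\end{cases}
\]
where $\psi_s:\Gamma\to\Z$ is any homomorphism with $\psi_s(s)>0$. Each $f_s$ is invariant under a subgroup of finite index, so $c$ is periodic. Directly from the definition,
\begin{align}
f_s(x+u)&=f_s(x)\qquad\text{whenever }\beta(s)=\beta(x)=0,\label{eq:u}\\
f_s(x+t)&=f_s(x)\qquad\text{whenever }\alpha(s)=\alpha(x)=0.\label{eq:t}
\end{align}
The coloring $\gamma c$ has the phases $f_s(\,\cdot+\gamma)$. The elements $\gamma$ with $c\sim\gamma c$ form a subgroup, so it suffices to treat $\gamma\in\ker\beta$ and $\gamma=u$.

\medskip\noindent\textit{Step 1: translation by $\gamma\in\ker\beta$.} The entries with $\beta(s)=1$, including $u$, have the same phase in $c$ and in $\gamma c$. If $\beta(s)=0$, then both $f_s$ and $f_s(\,\cdot+\gamma)$ satisfy \eqref{eq:u}. So they differ on a set of the form $A\cup(A+u)$, where $A\subset\ker\beta$ is a union of $s$-lines. All the rungs $(x,u)$ with $x\in A$ have color $u^0$. Lemma \ref{lem:ladder}, with $w=u$ and $\ell=2$, therefore changes the first phase into the second and leaves all other phases alone. Doing this for one entry after another gives $c\sim\gamma c$.

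\medskip\noindent\textit{Step 2: reversing an entry of type $(1,1)$.} Let $v$ be such an entry. We claim that in any coloring given by phases with $f_t=\alpha$ and $f_u=f_v=\beta$, finitely many moves change $f_v$ to $\beta+1$ and restore all other phases. We want to use ladders with $t$-edges as rungs. The colors of these rungs alternate along each $v$-line, so we first make some consecutive rungs agree; see Figure \ref{fig:squares}.

The elements $v+u$ and $v-u$ are neither equal nor opposite, since $u$ and $v$ have infinite order. So they do not both lie in $\{t,-t\}$. Replacing $u$ by $-u$ only reverses the $u$-edges and exchanges the names $u^0$ and $u^1$, so within this step we may assume $v-u\ne\pm t$. Finitely generated abelian groups are residually finite, so there is a finite index subgroup $\Lambda\le K$ containing neither $v-u+t$ nor $v-u-t$.

For $y\in\ker\beta$, let $Q_y$ be the $4$-cycle $y$, $y+t$, $y+t+u$, $y+u$. Its $t$-edges have color $t^{\alpha(y)}$ and its $u$-edges have color $u^0$. Comparing values of $\beta$ shows that $Q_y$ and $Q_z$ can meet only if $y-z\in\{0,t,-t\}$.

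Fix a coset $P$ of $\Lambda$ in $K$, and consider the cycles
\[
Q_x\quad\text{and}\quad Q_{x+v-u}\qquad(x\in P).
\]
They are pairwise disjoint. Within each of the two families this is because $t\notin K$. Between the families it is because $\Lambda+v-u$ contains neither $\pm t$, by the choice of $\Lambda$, nor $0$, since $\alpha(v-u)=1$. Switch all these cycles. For every $x\in P$, the edge $(x,t)$ of $Q_x$ and the edge $(x+v,t)$ of $Q_{x+v-u}$ now both have color $u^0$, while $(x,v)$ still has color $v^0$.

Apply Lemma \ref{lem:ladder} with $s=v$, $w=t$ and $A=P+\langle v\rangle$. The set $A$ is disjoint from $A+t$ because it lies in $\ker(\alpha+\beta)$. Condition 1 holds because $\beta(t)=0$. Condition 2 holds with $\ell=[\Gamma:\Lambda]$, because every $v$-line in $A$ meets $P$ and $\ell v\in\Lambda$. Then switch the cycles back. The net effect is to exchange $v^0$ and $v^1$ on $A\cup(A+t)$.

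As $P$ varies, $A$ runs through the finitely many cosets of $\Lambda+\langle v\rangle$ in $K+\langle v\rangle=\ker(\alpha+\beta)$. The corresponding sets $A\cup(A+t)$ partition $\Gamma$. Treating each of them once, in turn, proves the claim.

\medskip\noindent\textit{Step 3: translation by $u$.} Starting from $c$, use Step 2 to give every entry of type $(1,1)$ its phase in $uc$, which is $\beta+1$. The entries of type $(1,0)$, including $t$, have the same phase in $c$ and in $uc$. For the remaining entries $\alpha(s)=0$, and both $f_s$ and $f_s(\,\cdot+u)$ satisfy \eqref{eq:t}. The argument of Step 1, with $\alpha$ and $t$ in place of $\beta$ and $u$, changes the first phase into the second. Hence $c\sim uc$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.5,yscale=1.5,font=\scriptsize]
\foreach \sh/\eA/\eB/\rA/\rB in {0/u^0/u^0/t^0/t^1, 4.7/t^0/t^1/u^0/u^0}{
\begin{scope}[shift={(\sh,0)}]
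\foreach \y in {0,1}{
  \draw (0,\y) -- node[above]{$\eA$} (1,\y)
               -- node[above]{$v^0$} (2,\y)
               -- node[above]{$\eB$} (3,\y);
  \foreach \x in {0,1,2,3}{\fill (\x,\y) circle (1pt);}
}
\foreach \x in {0,1}{\draw (\x,0) -- node[left]{$\rA$} (\x,1);}
\foreach \x in {2,3}{\draw (\x,0) -- node[right]{$\rB$} (\x,1);}
\node at (0,-0.2) {$x+u$};
\node at (1,-0.2) {$x$};
\node at (2,-0.2) {$x+v$};
\node at (3,-0.2) {$x+v-u$};
\end{scope}}
\draw[->] (3.6,0.5) -- (4.1,0.5);
\end{tikzpicture}
\caption{\label{fig:squares} Step 2. The vertical edges are $t$-edges. Switching the outer squares $Q_x$ and $Q_{x+v-u}$ makes the middle square two-colored.}
\end{figure}

\subsection{Combining the cases}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $G=G(a,S)$ for a free Borel action $a$ of $\Gamma$ on a nonempty space.

If $d=0$, the components of $G$ are copies of a finite Cayley graph, so $\chi_B'(G)=\chi'(G)$. When $|\Delta|$ is even, Lemma \ref{lem:finite} applies. When $|\Delta|$ is odd there is no perfect matching, and Vizing's theorem gives the value $|S|+1$.

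Let $d\ge1$, and use the notation of Section \ref{subsec:torsion}. Coloring the $s$-lines alternately, with two colors for each entry $s$ of $T$, gives an $|S_1|$-coloring of $\overline G$ that need not be Borel. So Lemma \ref{lem:lift} gives $\chi'(G)=|S|$ and $\chi_B'(G)\le|S|+1$. If $d=1$ and $|\Delta|$ is odd, Proposition \ref{prop:lower} shows that the last bound is attained for the Bernoulli shift.

It remains to find a Borel $|S|$-coloring when $d\ge2$ or $|\Delta|$ is even. If $|F|$ is even, then $\chi'(C)=|S_0|\ge1$ by Lemma \ref{lem:finite}, and part 1 of Lemma \ref{lem:lift} provides one. If $|F|$ is odd, then $\Gamma/F\cong(\Delta/F)\times\Z^d$ has $(\Z/2)^2$ as a quotient. Proposition \ref{prop:key} and Lemma \ref{lem:glue}, applied to $\Gamma/F$, give a Borel $|S_1|$-coloring of $\overline G$, and part 2 of Lemma \ref{lem:lift} turns it into a Borel $|S|$-coloring of $G$.
\end{proof}

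\end{document}
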